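\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\mir}{\operatorname{mir}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}

\begin{document}

\title[Baxter permutations and bipolar orientations: a short proof]
{Baxter permutations and plane bipolar orientations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonichon, Bousquet-M\'elou and Fusy proved that a certain Hasse diagram
defines a bijection from Baxter permutations to plane bipolar
orientations, under which six natural parameters are matched. We give a
short, self-contained proof of their theorem that uses no generating
tree. Planarity, injectivity and the six parameters are read directly
on the diagram. Surjectivity follows from one operation: adding a path
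along the border of the orientation amounts to inserting an increasing
run in the permutation. The description of the inverse and the symmetry
properties are recovered in a few more lines.
\end{abstract}

\maketitle

\section{Introduction}

Baxter permutations come from a question on the fixed points of
commuting functions, studied by G.~Baxter in 1964~\cite{GBaxter}. They
were counted by Chung, Graham, Hoggatt and Kleiman~\cite{CGHK}, and then
according to several parameters by Mallows~\cite{Mallows}. The same
numbers appeared in R.~J.~Baxter's work on Tutte polynomials of planar
maps~\cite{RBaxter}, where they count plane bipolar orientations.
Bonichon, Bousquet-M\'elou and Fusy~\cite{BBF} accounted for this with
a direct bijection $\Phi$: one adds a white vertex to the diagram of the
permutation for each ascent, and draws the Hasse diagram of the
resulting set of points.

Although $\Phi$ is direct, the proof in~\cite{BBF} is recursive
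throughout. It builds a generating tree for permutations and another
one for orientations, each with two types of insertion, and checks that
the parameters evolve alike in both. It then follows the Hasse diagram
through each type of insertion, with the help of a pattern criterion
for planarity. We know of no other proof of the theorem for $\Phi$
itself. Felsner, Fusy, Noy and Orden~\cite{FFNO} connect the two
families by a chain of bijections passing through separating
decompositions and pairs of trees. Borga and Maazoun~\cite{BM}
reformulate $\Phi$, but rely on~\cite{BBF} for its bijectivity. Fusy,
Narmanli and Schaeffer~\cite{FNS} give an analogous bijection between
plane permutations and plane bipolar posets.

The proof presented here starts from a local description of the white
vertices, in which rows and columns play the same role. This
description shows at once that \emph{among the vertices larger than a
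given point of the permutation there is a least one}. Planarity
follows from this fact, after which the permutation and its parameters
can be read on the map. Induction is used only for surjectivity, with a
single operation. We need neither the recursive structure of Baxter
permutations nor the local structure of bipolar orientations around
vertices and faces.

Several ingredients have a history. Up to a reflection, the
\emph{junctions} of Section~\ref{sec:hasse} form Fulton's essential set,
and the criterion of Lemma~\ref{lem:junction} is due to Eriksson and
Linusson~\cite{EL}. The white vertices are also among the entries that
turn a Baxter permutation into a complete one (see~\cite{ABBMP}).
Recovering two coordinates from the relations ``below'' and ``to the
left of'' is classical for planar lattices~\cite{BFR,KR} and in graph
drawing~\cite{DTT}. So is the idea of dismantling such an object from
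its boundary; a growth of bipolar orientations along their border also
underlies~\cite{KMSW}. No result of these papers is assumed below.

\medskip
Section~\ref{sec:prelim} fixes the terminology and
Section~\ref{sec:main} states the results. The main theorem is proved in
Sections~\ref{sec:hasse} and~\ref{sec:bij}. Section~\ref{sec:inverse},
which is not needed for this proof, deals with the inverse bijection and
the symmetries.

\section{Preliminaries}\label{sec:prelim}

\subsection{Baxter permutations}
A permutation $\pi$ of size $n\ge1$ is \emph{Baxter} if there are no
indices $i<a<k$ such that
$$
\pi(a)<\pi(k)<\pi(i)<\pi(a+1)
\qquad\text{or}\qquad
\pi(a+1)<\pi(i)<\pi(k)<\pi(a).
$$
These configurations are called the patterns 3-14-2 and 2-41-3,
respectively. An \emph{ascent} is an index $1\le a<n$ with
$\pi(a)<\pi(a+1)$. It is convenient to set $\pi(0)=0$ and
$\pi(n+1)=n+1$, and to write $b_i=(i,\pi(i))$ for $0\le i\le n+1$. The
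\emph{black vertices} are $b_1,\dots,b_n$. The points $b_0$ and
$b_{n+1}$ are auxiliary and are not vertices.

For $p,q\in\mathbb R^2$, we write $p\le q$ if $x(p)\le x(q)$ and
$y(p)\le y(q)$. We say that $q$ is SE of $p$, and that $p$ is NW of $q$,
if $x(q)>x(p)$ and $y(q)<y(p)$. A black vertex is an \emph{lr-minimum}
(resp.\ \emph{rl-maximum}) if no black vertex is smaller (resp.\ larger)
than it. It is an \emph{lr-maximum} (resp.\ \emph{rl-minimum}) if no
black vertex is NW (resp.\ SE) of it.

\subsection{Plane bipolar orientations}
A \emph{plane bipolar orientation} is an acyclic digraph, possibly with
multiple edges, drawn in the plane without crossings, that has exactly
one source $s$ and one sink $t\ne s$, both incident to the outer face.
Drawings are taken up to deformation. The vertices $s$ and $t$ are the
\emph{poles}. Paths are always directed, and every edge lies on a path
from $s$ to $t$, or \emph{$s$--$t$ path}.

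Join $s$ and $t$ to infinity by two disjoint arcs in the outer face.
Extended by these arcs, each $s$--$t$ path splits the plane into a left
side and a right side. The arcs also split the outer face into a
\emph{left} and a \emph{right outer face}. Each of the two is bounded by
an extended $s$--$t$ path, called the \emph{left} or \emph{right border}
(see~\cite{FOR} or \cite[Section~2.2]{BBF}). Thus the right side of the
right border is the right outer face, and contains no vertex. The
lengths of the borders are the \emph{left} and \emph{right outer
degrees}.

The mirror image of an orientation $O$ is denoted $\mir(O)$. The
\emph{dual} $O^*$ has one vertex in each face of $O$, the two outer
faces being counted separately, and one edge $e^*$ crossing each edge
$e$ of $O$ from right to left.

\section{Main results}\label{sec:main}

All statements of this section are from~\cite{BBF}; our contribution is
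their proof.

\subsection{The bijection}
Let $\pi$ be a Baxter permutation of size $n$. For each $0\le a\le n$
such that $\pi(a)<\pi(a+1)$, define the \emph{white vertex}
$$
w_a=(a+\tfrac12,\ \ell_a+\tfrac12),
\qquad\text{where}\quad
\ell_a=\max\{\pi(i): i\le a,\ \pi(i)<\pi(a+1)\}.
$$
There is one white vertex per ascent, plus $w_0=(\frac12,\frac12)$ and
$w_n=(n+\frac12,n+\frac12)$. Let $\phi(\pi)$ be the Hasse diagram of
the black and white vertices for the order $\le$. Its edges are drawn
as segments and directed towards their larger end.

\begin{Proposition}\label{prop:planar}
The drawing $\phi(\pi)$ has no crossing. Each edge has one black end and
one white end, and each black vertex has one ingoing and one outgoing
edge.
\end{Proposition}

The vertices $w_0$ and $w_n$ are the least and greatest ones, and they
are opposite corners of a square containing the drawing. Hence, if each
black vertex is regarded as an inner point of an edge between two white
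vertices, we obtain a plane bipolar orientation $\Phi(\pi)$ with poles
$s=w_0$ and $t=w_n$. We identify its edges with the black vertices.

\begin{Theorem}\label{thm:main}
The mapping $\Phi$ is a bijection from Baxter permutations to plane
bipolar orientations. In each row of the following table, the two
parameters are equal.
\begin{center}
\begin{tabular}{l|l}
$\pi$ & $\Phi(\pi)$\\ \hline
size & number of edges\\
number of ascents & number of non-polar vertices\\
number of lr-minima & degree of the source\\
number of rl-maxima & degree of the sink\\
number of lr-maxima & left outer degree\\
number of rl-minima & right outer degree
\end{tabular}
\end{center}
\end{Theorem}

\subsection{The inverse bijection and the symmetries}
Given a plane bipolar orientation $O$, put a black vertex in the middle
of each edge. Keeping only the rightmost ingoing edge at each vertex
other than $s$ gives a tree $T_x$ rooted at $s$. Keeping the leftmost
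one gives a tree $T_y$. Number the black vertices from $1$ to $n$ in
prefix order, first in $T_x$ with children taken from left to right,
and then in $T_y$ with children taken from right to left.

\begin{Theorem}\label{thm:inverse}
If $O=\Phi(\pi)$, the two numbers received by $b_i$ are $i$ and $\pi(i)$.
\end{Theorem}

Let $\rev(\pi)=\pi(n)\cdots\pi(1)$, and let $\rho(\pi)$ be obtained by
turning the diagram of $\pi$ clockwise by a right angle.

\begin{Proposition}\label{prop:sym}
If $O=\Phi(\pi)$, then
$$
\Phi(\pi^{-1})=\mir(O),\qquad \Phi(\rho(\pi))=O^*,\qquad
\Phi(\rev(\pi))=\mir(O^*).
$$
The point of $\pi$ that gives an edge $e$ becomes the point that gives
$\mir(e)$, $e^*$ and $\mir(e^*)$, respectively.
\end{Proposition}

\section{The Hasse diagram}\label{sec:hasse}

The \emph{grid lines} are the lines $x=a+\frac12$ and $y=\ell+\frac12$,
for $0\le a,\ell\le n$. A \emph{corner} is a point
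$c=(a+\frac12,\ell+\frac12)$ where two of them meet. Its
\emph{neighbours} are the points $b_i$ lying in the two columns and the
two rows adjacent to $c$:
$$
c^W=b_a,\qquad c^E=b_{a+1},\qquad
c^S=b_{\pi^{-1}(\ell)},\qquad c^N=b_{\pi^{-1}(\ell+1)}.
$$
We call $c$ a \emph{junction} if
$$
c^W<c<c^E\qquad\text{and}\qquad c^S<c<c^N .
$$
This notion makes sense for any permutation, and it is invariant under
the reflections in both diagonals of the square.

\begin{Lemma}\label{lem:junction}
A permutation is Baxter if and only if no grid line carries two
junctions. In this case, its junctions are its white vertices.
\end{Lemma}

\begin{proof}
The line $x=a+\frac12$ carries no junction if $\pi(a)>\pi(a+1)$.
Otherwise, scan the rows $\pi(a),\pi(a)+1,\dots,\pi(a+1)$, and write
$\sL$ or $\sR$ according to whether the point of the row is to the left
or to the right of the line. This gives the \emph{word} of the line. It
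begins with $\sL$ and ends with $\sR$, and the junctions on the line
correspond to its factors $\sL\sR$. If no $\sR$ precedes an $\sL$, there
is a single junction, namely $w_a$. If some $\sR$ precedes an $\sL$,
there are at least two.

Now an $\sR$ preceding an $\sL$ is the same thing as a pattern 3-14-2
with middle positions $a,a+1$. So $\pi$ contains 3-14-2 if and only if a
vertical line carries two junctions. This is also equivalent to the
existence of a factor $\sR\sL$, that is, of $a$ and $\ell$ with
$$
\pi(a)<\ell<\ell+1<\pi(a+1),\qquad
\pi^{-1}(\ell+1)<a<a+1<\pi^{-1}(\ell).
$$
Exchanging rows and columns, a horizontal line carries two junctions if
and only if, for some $a$ and $\ell$,
$$
\pi^{-1}(\ell)<a<a+1<\pi^{-1}(\ell+1),\qquad
\pi(a+1)<\ell<\ell+1<\pi(a).
$$
This is a pattern 2-41-3. Conversely, any such pattern $(i,a,k)$
provides a suitable $\ell$: as a value grows from $\pi(i)$ to $\pi(k)$,
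its position must at some step jump from the left of $a$ to the right of
$a+1$.
\end{proof}

From now on $\pi$ is Baxter. By the lemma, the vertices of $\phi(\pi)$
have distinct abscissas and distinct ordinates.

\begin{Lemma}\label{lem:least}
\textup{(i)} Let $p$ be a black vertex. Among the vertices larger than
$p$ there is a least one, and among those smaller than $p$ there is a
greatest one. Both are white.

\textup{(ii)} If $c<d$ are white vertices, there is a black vertex $p$
with $c<p<d$.
\end{Lemma}

\begin{proof}
(i) By symmetry, it suffices to prove the first half. Consider the
points $b_i>p$, which include $b_{n+1}$. Let $a+1$ be their least
abscissa and $\ell+1$ their least ordinate, and put
$c=(a+\frac12,\ell+\frac12)$. Then $p<c$, and all these points are
larger than $c$. Among them are $c^E$ and $c^N$. The point $c^W$ either
is $p$, or lies to the right of $p$ without being larger than $p$. In
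both cases its ordinate is at most $y(p)$, so $c^W<c$. Likewise $c^S<c$.
Hence $c$ is a junction. Finally, if $d>p$ is any junction, then $d^E$
and $d^N$ are larger than $p$, hence than $c$, and this gives $d\ge c$.

(ii) Suppose that the rectangle with opposite corners $c$ and $d$
contains no black vertex. Then $c^E$ lies above the rectangle, and $d^S$
lies to its left. The top left corner $m$ of the rectangle has
neighbours $m^W=c^W$, $m^E=c^E$, $m^S=d^S$ and $m^N=d^N$, so it is a
junction. But $m$ and $c$ lie on the same vertical line, which
contradicts Lemma~\ref{lem:junction}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:planar}]
The claims on colours and degrees follow from Lemma~\ref{lem:least}.
Suppose that two distinct edges $u\to v$ and $u'\to v'$ share a point
that is not a common end. Then $u<v'$ and $u'<v$. If $u$ is black, then
$v$ is the least vertex larger than $u$, so $u'<v\le v'$. As $v'$ covers
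$u'$, we get $v=v'$. If $v$ is black, we get $u=u'$ in the same way. In
both cases the two segments share an end and a second point. Thus one
contains the other, and the longer one is not a covering relation, a
contradiction.
\end{proof}

The last argument uses only the order relation between vertices. We may
therefore move the vertices continuously, keeping the order of their
abscissas and of their ordinates, without creating a crossing. Such a
move does not change the plane map.

\section{The mapping $\Phi$ is a bijection}\label{sec:bij}

\subsection{Injectivity and parameters}\label{sec:inj}
Join $w_0$ and $w_n$ to infinity along the first diagonal. An extended
$s$--$t$ path $\Gamma$ of $\phi(\pi)$ is then the graph of an increasing
function. Consequently:
\begin{equation}\label{eq:side}
\parbox{0.8\textwidth}{\emph{a point SE of a vertex of $\Gamma$ lies on
the right side of $\Gamma$, and a point NW of a vertex of $\Gamma$ lies
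on its left side.}}
\end{equation}

Take two distinct black vertices $p$ and $q$. We have $p<q$ if and only
if a path leads from $p$ to $q$. If $p$ and $q$ are incomparable, choose
an $s$--$t$ path through $p$. By~\eqref{eq:side}, $q$ is SE or NW of $p$
according to the side of this path on which it lies. So the orientation
$\Phi(\pi)$ determines the relative position of any two points of $\pi$,
and \emph{$\Phi$ is injective}.

The first two rows of the table hold by construction. By
Lemma~\ref{lem:least}(ii), a black vertex covers $w_0$ if and only if no
black vertex is smaller than it. This gives the third row, and the
fourth is symmetric. For the last two rows, we claim that
\begin{equation}\label{eq:border}
\parbox{0.8\textwidth}{\emph{a vertex is on the right border if and only
if no vertex is SE of it.}}
\end{equation}
Indeed, no vertex lies on the right side of the right border, so ``only
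if'' follows from~\eqref{eq:side}. Conversely, the border is a maximal
chain, so a vertex $z$ outside it is incomparable with one of its
vertices $q$. We have just seen that $z$ is not SE of $q$, hence $q$ is
SE of $z$.

If a white vertex $c$ is SE of a black vertex $p$, then so is the black
vertex $c^N$. Thus~\eqref{eq:border} shows that the black vertices of
the right border are the rl-minima. Symmetrically, those of the left
border are the lr-maxima.

\subsection{Surjectivity}
Let $u$ and $v$ be vertices on the right border of a plane bipolar
orientation, with $u$ before $v$. \emph{Adding an ear} of length
$k\ge1$ means drawing a new path of $k$ edges from $u$ to $v$ in the
right outer face. Up to deformation, the result depends only on $u$, $v$
and $k$.

\begin{Lemma}\label{lem:ear}
A plane bipolar orientation $O$ that is not a path is obtained by adding
an ear to a smaller plane bipolar orientation.
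\end{Lemma}

\begin{proof}
Some $s$--$t$ path leaves the right border of $O$ and returns to it
further on. So the border contains a vertex $u$ of outdegree at least
$2$ and, after it, a vertex $v$ of indegree at least $2$. Choose such a
pair as close together as possible along the border. The border vertices
strictly between $u$ and $v$ then have indegree and outdegree $1$.
Delete these vertices and the border edges between $u$ and $v$. No
source or sink is created, so we are left with a plane bipolar
orientation. The deleted path was incident to the right outer face of
$O$, hence it lies in the right outer face of the new orientation. Its
ends $u$ and $v$ are therefore on the new right border, in this order
since $O$ is acyclic.
\end{proof}

\begin{Lemma}\label{lem:run}
Let $u<v$ be white vertices on the right border of $\phi(\pi)$, and let
$k\ge1$. In the diagram of $\pi$, open $k$ new columns along the
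vertical line through $v$, and $k$ new rows along the horizontal line
through $u$. In the square $Q$ where they meet, place $k$ points
$z_1<\dots<z_k$. The resulting permutation $\sigma$ is Baxter, and
$\Phi(\sigma)$ is obtained from $\Phi(\pi)$ by adding an ear of length
$k$ from $u$ to $v$.
\end{Lemma}

\begin{proof}
The vertical line through $v$ is replaced by grid lines $V_0,\dots,V_k$,
from left to right. The horizontal line through $u$ is replaced by
$H_0,\dots,H_k$, from bottom to top. We carry the old vertices over to
the new diagram, placing $v$ on $V_k$ and $u$ on $H_0$. This preserves
the order of their coordinates, so the old drawing is only deformed.
By~\eqref{eq:border}, no old vertex is SE of $u$ or of $v$.

\smallskip\noindent\emph{The junctions of $\sigma$.}
A corner lying on none of the lines $V_i$, $H_i$ keeps its four
neighbours. So the junctions outside these lines are the old white
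vertices other than $u$ and $v$. Let us examine the lines $V_i$.
\begin{itemize}
\item The point just left of $V_0$ is to the right of $u$, hence higher
than $u$, hence higher than $z_1$. So $V_0$ carries no junction.
\item For $0<i<k$, the word of $V_i$ is $\sL\sR$. Its only junction is
the corner $V_i\cap H_i$, between $z_i$ and $z_{i+1}$.
\item All points to the right of $V_k$ are higher than $v$, so the word
of $V_k$ has only letters $\sL$ below $v$. Above $v$ it has only letters
$\sR$, as it did in $\pi$. So the only junction on $V_k$ is $v$.
\end{itemize}
The reflection in the second diagonal exchanges rows with columns, and
the role of $u$ with that of $v$. It shows that $H_k$ carries no
junction, that $H_i$ carries only $V_i\cap H_i$ for $0<i<k$, and that
$H_0$ carries only $u$. By Lemma~\ref{lem:junction}, $\sigma$ is Baxter.
Its vertices are the old ones, together with a chain inside $Q$ formed
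by $z_1,\dots,z_k$ and $k-1$ white vertices between them.

\smallskip\noindent\emph{The Hasse diagram of $\sigma$.}
An old vertex $q$ is smaller than a given new vertex if and only if
$x(q)<x(v)$ and $y(q)\le y(u)$. Since $q$ is not SE of $u$, this means
$q\le u$. Symmetrically, $q$ is larger than a new vertex if and only if
$q\ge v$. No old covering relation is destroyed, because $v$ does not
cover $u$. Hence $\phi(\sigma)$ consists of $\phi(\pi)$ and the path
$u\to z_1\to\cdots\to z_k\to v$ through the new vertices.

By Proposition~\ref{prop:planar}, this path meets the old drawing only
at $u$ and $v$. Moreover, $z_1$ is SE of the vertex that follows $u$ on
the old right border. By~\eqref{eq:side}, the path lies in the old right
outer face, so it is an ear.
\end{proof}

A path with $n$ edges is $\Phi(12\cdots n)$. By Lemmas~\ref{lem:ear}
and~\ref{lem:run} and induction on the number of edges, \emph{$\Phi$ is
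surjective}. This completes the proof of Theorem~\ref{thm:main}.\qed

\medskip
For example, start from $\pi=12$. An ear of length $2$ from $w_1$ to the
sink gives $1\,4\,\mathbf{2\,3}$. An ear of length $1$ from the source
to the new white vertex then gives $2\,5\,3\,\mathbf{1}\,4$, whose map
is $K_4$ minus the edge between the poles.

\section{The inverse bijection and the symmetries}\label{sec:inverse}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
By symmetry, we only consider $T_x$, which we draw inside $\phi(\pi)$.
The vertices that cover a given vertex are pairwise incomparable, so
their order from left to right is the order of their abscissas. The same
holds for the vertices that it covers. In particular, the parent of a
vertex $r$ is the vertex of largest abscissa among those smaller than
$r$.

Abscissas increase along each branch of $T_x$. To see that they increase
in prefix order, it remains to take two siblings $c$ and $c'$, with $c$
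NW of $c'$, and to show that all descendants of $c$ have abscissa less
than $x(c')$. If this fails, some descendant $r$ of $c$ has abscissa
greater than $x(c')$, while its parent has abscissa less than $x(c')$.
But $y(r)>y(c)>y(c')$, so $c'<r$. This contradicts the description of
the parent of $r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sym}]
By Lemma~\ref{lem:junction}, $\pi^{-1}$ is Baxter, and $\phi(\pi^{-1})$
is the reflection of $\phi(\pi)$ in the first diagonal. This is the
first identity. It implies that a Baxter permutation has as many ascents
as its inverse. The permutation $\rev(\pi)$ is Baxter by definition, and
$\rho(\pi)=\rev(\pi)^{-1}$. So only the second identity remains to be
proved.

Rotate $\phi(\rho(\pi))$ back, and superimpose it on $\phi(\pi)$. The
black vertices coincide. Call \emph{grey} the other vertices of the
rotated drawing, whose edges point NW. We claim that the two drawings
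meet only at black vertices. Suppose that an edge $pw$ and an edge $qg$
share a point $z$, where $p$ and $q$ are black, $w$ is white and $g$ is
grey. Using the two diagonal reflections, we may assume that $w>p$ and
that $g$ is SE of $q$. Then
$$
x(p)\le x(z)\le x(w),\qquad x(q)\le x(z)\le x(g),\qquad
y(p)\le y(z)\le y(q).
$$
If $x(p)<x(q)$, then $q>p$, so $q>w$ by Lemma~\ref{lem:least}(i), and
$x(q)>x(z)$. If $x(q)<x(p)$, then $p$ is SE of $q$, hence SE of $g$ by
the same lemma applied to $\rho(\pi)$, and $x(p)>x(z)$. Both conclusions
are false, so $p=q=z$, as claimed.

Thus each edge of $\Phi(\rho(\pi))$ crosses one edge of $O$, from right
to left, at their common black vertex, and meets nothing else in $O$. It
follows that each face of $O$ contains a grey vertex, the two outer
faces being counted separately. If $\pi$ has $m$ ascents, there are
$n-m+1$ such faces by Euler's formula. There are also $n-m+1$ grey
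vertices, since $\rho(\pi)$ has $n-1-m$ ascents, like its inverse
$\rev(\pi)$. So each face contains exactly one grey vertex, and
$\Phi(\rho(\pi))=O^*$.
\end{proof}

\section{Final comments}

The proof of Lemma~\ref{lem:least}(i) is valid for every permutation, if
junctions are taken as white vertices. The Baxter condition serves to
separate these vertices, so that no two of them are aligned or joined by
an edge. In $2413$, for instance, the junctions $(\frac32,\frac52)$ and
$(\frac72,\frac52)$ share a horizontal line and have no black vertex
between them.

We have not revisited the specializations of $\Phi$ to non-separable and
series-parallel maps. They are derived in~\cite[Sections~7.1
and~7.2]{BBF} from the four statements of Section~\ref{sec:main} and
known facts on bipolar orientations.

\begin{thebibliography}{99}

\bibitem{ABBMP}
A.~Asinowski, G.~Barequet, M.~Bousquet-M\'elou, T.~Mansour and
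R.~Y.~Pinter, Orders induced by segments in floorplans and
(2-14-3, 3-41-2)-avoiding permutations, arXiv:1011.1889.

\bibitem{BFR}
K.~A.~Baker, P.~C.~Fishburn and F.~S.~Roberts, Partial orders of
dimension 2, \emph{Networks} 2 (1972), 11--28.

\bibitem{GBaxter}
G.~Baxter, On fixed points of the composite of commuting functions,
\emph{Proc. Amer. Math. Soc.} 15 (1964), 851--855.

\bibitem{RBaxter}
R.~J.~Baxter, Dichromatic polynomials and Potts models summed over
rooted maps, \emph{Ann. Comb.} 5 (2001), 17--36.

\bibitem{BBF}
N.~Bonichon, M.~Bousquet-M\'elou and \'E.~Fusy, Baxter permutations and
plane bipolar orientations, \emph{S\'em. Lothar. Combin.} 61A (2010),
Article B61Ah; arXiv:0805.4180.

\bibitem{BM}
J.~Borga and M.~Maazoun, Scaling and local limits of Baxter permutations
and bipolar orientations through coalescent-walk processes,
arXiv:2008.09086.

\bibitem{CGHK}
F.~R.~K.~Chung, R.~L.~Graham, V.~E.~Hoggatt, Jr. and M.~Kleiman, The
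number of Baxter permutations, \emph{J. Combin. Theory Ser. A} 24
(1978), 382--394.

\bibitem{DTT}
G.~Di Battista, R.~Tamassia and I.~G.~Tollis, Area requirement and
symmetry display of planar upward drawings, \emph{Discrete Comput.
Geom.} 7 (1992), 381--401.

\bibitem{EL}
K.~Eriksson and S.~Linusson, Combinatorics of Fulton's essential set,
\emph{Duke Math. J.} 85 (1996), 61--76.

\bibitem{FFNO}
S.~Felsner, \'E.~Fusy, M.~Noy and D.~Orden, Bijections for Baxter
families and related objects, \emph{J. Combin. Theory Ser. A} 118
(2011), 993--1020.

\bibitem{FOR}
H.~de Fraysseix, P.~Ossona de Mendez and P.~Rosenstiehl, Bipolar
orientations revisited, \emph{Discrete Appl. Math.} 56 (1995), 157--179.

\bibitem{FNS}
\'E.~Fusy, E.~Narmanli and G.~Schaeffer, On the enumeration of plane
bipolar posets and transversal structures, arXiv:2105.06955.

\bibitem{KR}
D.~Kelly and I.~Rival, Planar lattices, \emph{Canad. J. Math.} 27
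(1975), 636--665.

\bibitem{KMSW}
R.~Kenyon, J.~Miller, S.~Sheffield and D.~B.~Wilson, Bipolar
orientations on planar maps and $\mathrm{SLE}_{12}$, \emph{Ann. Probab.}
47 (2019), 1240--1269.

\bibitem{Mallows}
C.~L.~Mallows, Baxter permutations rise again, \emph{J. Combin. Theory
Ser. A} 27 (1979), 394--396.

\end{thebibliography}

\end{document}
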